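\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{pf}{\par\medskip\noindent\textit{Proof.}~}{\hfill $\square$\par\medskip}

\begin{document}

\title{Double cosets of polycyclic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any group that is a union of finitely many double cosets $AgB$
of two virtually polycyclic subgroups. We show that every normal subgroup
of $G$ is finitely generated, and that $G$ is virtually polycyclic modulo
its finite residual. It follows that $G$ is virtually polycyclic whenever
it is locally graded.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be subgroups of a group $G$, and suppose that finitely many
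double cosets $AgB$ cover $G$. Which finiteness properties of $A$ and $B$
are inherited by $G$?

Howie \cite{How} was led to this question by the homology of subdirect
products of limit groups. He proved that $G$ is virtually polycyclic if it
is virtually soluble and $A,B$ are finitely generated and virtually abelian.
Two special cases had been studied earlier. If there is only one double
coset, then $G=AB$, and a theorem of Lennox and Roseblade \cite{LR} and
Zaitsev \cite{Zai} says that a soluble product of two polycyclic groups is
polycyclic; see \cite{AFG} for the surrounding theory. If $A=B$ is cyclic,
Niblo \cite{Nib} showed that $G$ is virtually cyclic provided that it is
residually finite or hyperbolic. Related decompositions are studied in
\cite{CL,Cor,Ter}.

Each of these three theorems restricts the class of $G$ in advance, and the
two that allow several double cosets require virtually abelian subgroups.
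Our main result has neither restriction. Recall that the {\em finite
residual} of a group is the intersection of its subgroups of finite index,
and that a group is {\em locally graded} if each of its nontrivial finitely
generated subgroups has a nontrivial finite quotient.

\begin{thmA}\label{main}
Let $G$ be a group with virtually polycyclic subgroups $A,B$ such that
$A\backslash G/B$ is finite, and let $R$ be the finite residual of $G$. Then
\begin{enumerate}
\item every subgroup of $G$ that is normalized by $A$ or by $B$, and in
particular every normal subgroup of $G$, is finitely generated;
\item $G/R$ is virtually polycyclic, and $R$ is a finitely generated group
with no proper subgroup of finite index; and
\item $G$ is virtually polycyclic if and only if it is locally graded.
\end{enumerate}
\end{thmA}

Soluble, elementary amenable, residually finite, linear and locally
indicable groups are all locally graded, as are extensions of such groups
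by one another. Thus (3) contains the theorems of Howie and of Lennox,
Roseblade and Zaitsev, and the residually finite case of Niblo's theorem.
Theorem \ref{main} appears to be new even when $G=AB$. We do not assert that
$R$ is always trivial. If it is not, then (2) shows that it has a finitely
generated infinite simple quotient.

As in \cite{How}, the proof goes through affine actions, but we need them on
nonabelian groups. An {\em affine transformation} of a group $N$ is a map
$x\mapsto c\,\alpha(x)$ with $c\in N$ and $\alpha\in\mathrm{Aut}(N)$. For
example, $A\times B$ acts on $G$ by the affine transformations
$g\mapsto agb^{-1}$, and the orbits are the double cosets.

\begin{thmA}\label{affine}
Suppose that a virtually polycyclic group acts on a group $N$ by affine
transformations, with finitely many orbits. Then $N$ is finitely generated,
and its quotient by its finite residual is virtually polycyclic.
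\end{thmA}

Howie proved this for a virtually abelian group acting on an abelian group
$N$, and we use his result twice. For nonabelian $N$, the closest earlier
result known to us is that of Jabara \cite{Jab}: if a finitely generated
abelian group of {\em automorphisms} of $N$ has finitely many orbits, then
$N$ is finite.

The difficulty lies in the finite generation of $N$. If this fails, the
method of Bieri, Neumann and Strebel \cite{BNS} gives a valuation on $N$,
associated with a real character of a normal subgroup of the acting group.
To induct on the Hirsch length we need a valuation that is respected by a
subgroup of finite index. When $N$ is a module over an abelian group, the
characters that arise are controlled by the theorems of Bergman \cite{Ber}
and Bieri and Groves \cite{BG}, but these do not apply to an arbitrary group
$N$. Instead we use the valuation to transfer the finiteness of the set of
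orbits from $N$ to a module of piecewise linear functions, to which Howie's
theorem can be applied (Lemma \ref{ray}).

Section \ref{s:aff} deals with soluble groups of finite rank, and
Section \ref{s:fin} with finite quotients. The latter depends on the
classification of finite simple groups through the results that it quotes.
The valuations are constructed in Section \ref{s:val}. Theorem \ref{affine}
is proved in Section \ref{s:fg}, and Theorem \ref{main} in
Section \ref{s:dc}.

\section{Affine actions}\label{s:aff}

We use the following facts about a virtually polycyclic group $A$; see
\cite{Seg}. Every subgroup of $A$ is virtually polycyclic, and is an
intersection of subgroups of finite index. A subgroup of infinite index has
smaller Hirsch length than $A$. Some subgroup of finite index has nilpotent
derived subgroup. Extensions of virtually polycyclic groups by one another
are virtually polycyclic. The {\em rank} of a group is the least $r$ such
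that all its finitely generated subgroups can be generated by $r$ elements;
virtually polycyclic groups have finite rank.

The affine transformations of a group $N$ are exactly the permutations that
preserve the operation $(x,y,z)\mapsto xy^{-1}z$. An {\em affine action} of
$A$ on $N$ is an action by affine transformations. We write it as
$$a*x=\delta(a)\,(a\cdot x),$$
where $\delta(a)=a*1$ and $x\mapsto a\cdot x$ is an action by automorphisms.
Then
\begin{equation}\label{lin}
a*(xy)=(a*x)(a\cdot y).
\end{equation}
A subgroup $M$ of $N$ is {\em $A$-invariant} if $a\cdot M=M$ for all
$a\in A$. If $A$ has finitely many orbits, then so does each subgroup of
finite index.

A nonempty subset $C$ of $N$ is closed under $(x,y,z)\mapsto xy^{-1}z$ if
and only if it is a left coset of a subgroup, namely of $C^{-1}C$. We write
$[Y]$ for the smallest such subset containing a nonempty set $Y$. Each
element of $[Y]$ lies in $[Y_0]$ for some finite $Y_0\subseteq Y$, and
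$a*[Y]=[a*Y]$. The group $N$ is finitely generated if and only if $N=[F]$
for some finite set $F$.

The first lemma is the nonabelian form of \cite[Lemma 2]{How}.

\begin{lemma}\label{restrict}
Let a group $A$ act affinely on $N$, and let $M$ be an $A$-invariant
subgroup of $N$.
\begin{enumerate}
\item $A$ permutes the left cosets of $M$. If such a coset $C$ meets only
finitely many $A$-orbits, then the stabilizer of $C$ has finitely many
orbits on $C$, and hence has an affine action on $M$ with finitely many
orbits.
\item If $M$ is normal, then $A$ acts affinely on $N/M$, and the orbits are
the images of the orbits in $N$.
\item If $M$ contains $\delta(a)$ for all $a$ in a generating set of $A$,
then $M$ is a union of orbits.
\end{enumerate}
\end{lemma}

\begin{pf}
By (\ref{lin}) we have $a*(xM)=(a*x)M$. This gives (2) and (3). It also
shows that an element of $A$ which maps one point of $C$ into $C$
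stabilizes $C$. If $C=xM$, then left multiplication by $x^{-1}$ identifies
$C$ with $M$ and preserves the ternary operation. This proves (1).
\end{pf}

\begin{theorem}[Howie \cite{How}]\label{howie}
If a finitely generated abelian group acts affinely on an abelian group $N$
with finitely many orbits, then $N$ is finitely generated.
\end{theorem}

\begin{lemma}\label{soluble}
Let a virtually polycyclic group $A$ act affinely on $N$ with finitely many
orbits. If $N$ is virtually soluble of finite rank, then $N$ is virtually
polycyclic.
\end{lemma}

\begin{pf}
The terms of the derived series of the largest soluble normal subgroup are
characteristic in $N$. So by Lemma \ref{restrict} we may assume that $N$ is
abelian.

By Lemma \ref{restrict}(3), $N$ is finitely generated as a $\Z A$-module.
If $N$ is a torsion group, it therefore has finite exponent, and so is
finite. Applying this to the torsion subgroup, we reduce to the case where
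$N$ is torsion-free.

We now induct on the dimension of $V=\Q\otimes N$. By the
Lie--Kolchin--Mal'cev theorem, after passing to a subgroup of finite index
we may assume that $A'$ acts unipotently on $V$. If $V$ has a proper nonzero
invariant subspace $V_1$, apply the inductive hypothesis to $N\cap V_1$ and
$N/(N\cap V_1)$. Otherwise $A'$ acts trivially on $V$, since its fixed
subspace is nonzero and invariant.

In this case replace $A$ by its image in the group of affine transformations
of $N$. The translations in $A$ form a finitely generated $A$-invariant
subgroup $T$ of $N$, and $A/T$ is abelian. If $T=0$, then
Theorem \ref{howie} applies. If $T\ne0$, then $T$ spans $V$, so $N/T$ is a
torsion group, and we have seen that it must be finite.
\end{pf}

\section{Finite quotients}\label{s:fin}

We need four known results.
\begin{enumerate}
\item[(a)] If a finite group is the product of two subgroups, then for each
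prime $p$ it has a Sylow $p$-subgroup that is a product of Sylow
$p$-subgroups of the two factors \cite[\S1.3]{AFG}.
\item[(b)] A $p$-group of automorphisms of a finite abelian $p$-group of
rank $d$ has rank bounded in terms of $d$ alone \cite[Lemma 7.44]{Rob}.
\item[(c)] If all Sylow subgroups of a finite group have rank at most $r$,
then the group has rank at most $r+1$ (Guralnick \cite{Gur} and Lucchini
\cite{Luc}).
\item[(d)] A finitely generated residually finite group whose finite
quotients have bounded rank is virtually soluble of finite rank (Mann and
Segal \cite{MS}).
\end{enumerate}

The next lemma is also known; compare \cite[\S4.3]{AFG} and
\cite[Chapter 3]{DDMS}. We recall the argument because the bound must be
independent of $p$.

\begin{lemma}\label{pgroup}
If a finite $p$-group $P$ is a product of $m$ cyclic subgroups, then its
rank is bounded in terms of $m$ alone.
\end{lemma}

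\begin{pf}
Assume that $P\ne1$. Let $d$ be the largest number of generators required by
a normal subgroup of $P$, and let $M$ be maximal among the normal subgroups
that require $d$ generators. Then $M$ is the centralizer in $P$ of its
Frattini quotient $M/\Phi(M)$. Otherwise this centralizer would contain a
normal subgroup $M_1$ of $P$ with $|M_1:M|=p$. The group $M_1/\Phi(M)$ would
be abelian of rank at least $d$, contrary to the choice of $M$.

Thus $P/M$ embeds in $GL_d(\mathbb{F}_p)$, and its exponent divides $p^e$,
where $e=\lceil\log_p d\rceil$. So $P/\Phi(M)$ is a product of $m$ cyclic
groups of order at most $p^{e+1}$, whence
$$d\le m(e+1)\le m(2+\log_2d).$$
This bounds $d$. A maximal abelian normal subgroup of $P$ is its own
centralizer and has rank at most $d$, so (b) completes the proof.
\end{pf}

\begin{lemma}\label{upper}
If $A,B$ are virtually polycyclic subgroups of a group $G$ and
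$A\backslash G/B$ is finite, then the finite quotients of $G$ have bounded
rank.
\end{lemma}

\begin{pf}
Passing to subgroups of finite index in $A$ and $B$, we may assume that each
has a subnormal series with $m$ cyclic factors. Every section of $A$ or $B$
is then a product of $m$ cyclic subgroups.

Choose a normal subgroup $K$ of finite index in $G$ for which
$|AK\backslash G/BK|$ is as large as possible, and put $H=AK\cap BK$. Let
$L\le K$ be another normal subgroup of finite index in $G$. The partition of
$G$ into the sets $AgBL$ refines that into the sets $AgBK$, and has no more
parts. Hence $ABL=ABK$. So each $g\in H$ can be written as $abl$ with
$a\in A$, $b\in B$ and $l\in L$. Here $a=gl^{-1}b^{-1}\in BK$, so $a\in H$,
and then $b\in H$. Therefore $H/L$ is the product of the images of $A\cap H$
and $B\cap H$.

By (a), every Sylow subgroup of $H/L$ is a product of $2m$ cyclic subgroups.
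By Lemma \ref{pgroup} and (c), the rank of $H/L$ is bounded independently of
$L$. Since $K\le H$ and $G/K$ is a fixed finite group, the same holds for
$G/L$. Every finite quotient of $G$ is a quotient of some such $G/L$.
\end{pf}

\begin{lemma}\label{residual}
Let a virtually polycyclic group $A$ act affinely with finitely many orbits
on a finitely generated group $N$, and let $R$ be the finite residual of
$N$. Then $N/R$ is virtually polycyclic.
\end{lemma}

\begin{pf}
Form $G=N\rtimes A$ using the action $a\cdot x$. The elements $\delta(a)a$
form a subgroup $B\cong A$, and $\delta(a)a\,xA=(a*x)A$ for $x\in N$. Hence
$B\backslash G/A$ is finite.

Each subgroup of finite index in $N$ contains a characteristic subgroup $L$
of finite index. If $A_0$ is the kernel of $A\to\mathrm{Aut}(N/L)$, then
$N/L$ embeds in the finite quotient $(N/L)\rtimes(A/A_0)$ of $G$. By
Lemma \ref{upper}, the finite quotients of $N$ have bounded rank. So $N/R$
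is virtually soluble of finite rank by (d), and Lemmas \ref{restrict} and
\ref{soluble} apply.
\end{pf}

\section{Valuations}\label{s:val}

Throughout this section a virtually polycyclic group $A$ acts affinely on a
group $N$. We say that $N$ is {\em finitely generated over} a subgroup $K$
of $A$ if $N=[K*F]$ for some finite set $F$.

A {\em valuation} on $N$ is a function $v:N\to\R\cup\{-\infty\}$, not
identically $-\infty$, such that
\begin{equation}\label{ultra}
v(xy^{-1}z)\le\max\{v(x),v(y),v(z)\}.
\end{equation}
Thus if $x\in[Y]$, then $v(x)\le v(y)$ for some $y\in Y$. Equality holds in
(\ref{ultra}) whenever one of the three values on the right exceeds the
other two. Indeed, if $w=xy^{-1}z$, then $x=wz^{-1}y$, $y=zw^{-1}x$ and
$z=yx^{-1}w$.

A {\em character} of $K\le A$ is a nonzero homomorphism $\chi:K\to\R$. A
{\em $\chi$-valuation} is a valuation $v$ such that
$$v(k*x)=v(x)+\chi(k)\qquad(k\in K,\ x\in N),$$
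and $\chi$ is {\em active} if there is a $\chi$-valuation. Positive
multiples of active characters are active. If $a\in A$ normalizes $K$, put
$\chi^a(k)=\chi(aka^{-1})$. For a $\chi$-valuation $v$, the function
$x\mapsto v(a*x)$ is a $\chi^a$-valuation, so $\chi^a$ is active whenever
$\chi$ is.

A $\chi$-valuation is unbounded above. So if $N$ is finitely generated over
$L\le K$, then no active character of $K$ vanishes on $L$. Note also that if
$N=[K*F]$, then every $\chi$-valuation is finite at some point of $F$.

The next two lemmas adapt arguments of Bieri, Neumann and Strebel \cite{BNS}
and Brown \cite{Bro} to affine actions.

\begin{lemma}\label{active}
Suppose that $N=[K*F]$ with $F$ finite, and let $\chi$ be a character of $K$.
\begin{enumerate}
\item $\chi$ fails to be active if and only if $F\subseteq[T*F]$ for some
finite set $T\subseteq K$ on which $\chi$ is negative. In particular, the
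active characters form a closed subset of
$\mathrm{Hom}(K,\R)\smallsetminus\{0\}$.
\item If $\chi$ is active, there is a $\chi$-valuation $v_0$ such that every
$\chi$-valuation $v$ satisfies $v\le v_0+c$ for some constant $c$.
\end{enumerate}
\end{lemma}

\begin{pf}
Put $K_s=\{k\in K:\chi(k)\le s\}$ and
$$v_0(x)=\inf\{s\in\R: x\in[K_s*F]\}.$$
Then $v_0$ satisfies (\ref{ultra}), and $v_0(k*x)=v_0(x)+\chi(k)$. If there
is no set $T$ as in (1), then $v_0(x)\ge0$ for some $x\in F$, so $v_0$ is a
$\chi$-valuation.

Conversely, let $v$ be a $\chi$-valuation, and let $c\in\R$ be its maximum
on $F$. Then $v\le s+c$ on $[K_s*F]$. This excludes a set $T$ as in (1), and
shows that $v\le v_0+c$.
\end{pf}

\begin{lemma}\label{push}
Let $K'\le L\le K\le A$. If $N$ is finitely generated over $K$ but not over
$L$, then some active character of $K$ vanishes on $L$.
\end{lemma}

\begin{pf}
Write $N=[K*F]$ with $F$ finite. Choose an epimorphism $\pi:K\to\Z^n$ whose
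kernel contains $L$ with finite index. The hypothesis implies that $n\ge1$.

Suppose that none of the characters $\<e,\pi(\cdot)\>$, for unit vectors
$e\in\R^n$, is active. By Lemma \ref{active}(1) and the compactness of the
unit sphere, there are $\varepsilon,c>0$ such that for each $e$ some finite
set $T\subseteq K$ satisfies
$$F\subseteq[T*F],\qquad \<e,\pi(t)\>\le-\varepsilon,\qquad
|\pi(t)|\le c\qquad(t\in T).$$
Let $k\in K$ have $\rho=|\pi(k)|>c^2/\varepsilon$, and take the set $T$
belonging to $e=\pi(k)/\rho$. Then $k*F\subseteq[kT*F]$, and for $t\in T$
$$|\pi(kt)|^2\le\rho^2-2\varepsilon\rho+c^2<\rho^2.$$
Induction on the integer $|\pi(k)|^2$ shows that $N=[Y*F]$, where
$Y=\{k:|\pi(k)|\le c^2/\varepsilon\}$. But $Y$ is a finite union of cosets
$Lk$, so $N$ is finitely generated over $L$, a contradiction.
\end{pf}

Part (1) of the following lemma uses the distortion of the centre of the
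Heisenberg group. Part (2) is modelled on Tate's construction of canonical
heights.

\begin{lemma}\label{eigen}
Let $K\lhd D\le A$, and suppose that $N$ is finitely generated over $K$. Let
$\chi$ be an active character of $K$, and $\lambda:D\to\R_{>0}$ a
homomorphism such that $\chi^a=\lambda(a)\chi$ for all $a\in D$.
\begin{enumerate}
\item If $\lambda$ is trivial, then $\chi([a,b])=0$ whenever $a,b\in D$ and
$[a,b]\in K$.
\item If $\lambda$ is nontrivial and $D/K$ is abelian, then there are a
$\chi$-valuation $v$ and a function $\beta:D\to\R$ such that
$$v(a*x)=\lambda(a)v(x)+\beta(a)\qquad(a\in D,\ x\in N).$$
\end{enumerate}
\end{lemma}

\begin{pf}
For $\chi$-valuations $v,w$, let $d(v,w)\in[0,\infty]$ be the infimum of the
$c\ge0$ for which $w-c\le v\le w+c$. Take $v_0$ as in Lemma \ref{active}(2).
The $\chi$-valuations at finite distance from $v_0$ form a complete metric
space $X$.

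For $a\in D$ put $(T_av)(x)=\lambda(a)^{-1}v(a*x)$. This is a right action
of $D$ on the set of $\chi$-valuations. The map $T_a$ preserves inequalities
and multiplies distances by $\lambda(a)^{-1}$. For some $c$ we have
$T_av_0\le v_0+c$ and $T_{a^{-1}}v_0\le v_0+c$. Applying $T_a$ to the second
inequality gives $v_0\le T_av_0+c/\lambda(a)$. Hence $D$ preserves $X$. For
$k\in K$ we have $\lambda(k)=1$ and $T_kv=v+\chi(k)$.

(1) Here $D$ acts on $X$ by isometries, so $[a^n,b^n]$ moves $v_0$ a
distance at most
$$2n\bigl(d(T_av_0,v_0)+d(T_bv_0,v_0)\bigr).$$
But $K/\ker\chi$ is central in $D/\ker\chi$, so
$[a^n,b^n]\equiv[a,b]^{n^2}$ modulo $\ker\chi$. The distance moved is
therefore $n^2|\chi([a,b])|$. Letting $n\to\infty$ gives the result.

(2) Choose $t\in D$ with $\lambda(t)>1$. The contraction $T_t$ has a unique
fixed point $v\in X$. Given $a\in D$, write $at=tak$ with $k\in K$. Then
$$T_t(T_av)=T_kT_aT_tv=T_av+\chi(k).$$
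So $T_av+c$ is fixed by $T_t$ when $c=\chi(k)/(1-\lambda(t)^{-1})$, and
hence is equal to $v$. Put $\beta(a)=-\lambda(a)c$.
\end{pf}

We have not yet used any hypothesis on the orbits in this section. It is
needed to find a character to which Lemma \ref{eigen} applies.

\begin{lemma}\label{ray}
Suppose that $A$ has finitely many orbits on $N$. Let $H\lhd A$ with $A/H$
abelian, and suppose that $N$ is finitely generated over $H$ and that $H$
has an active character. Then there are an active character $\chi$ of $H$
and a subgroup $D\ge H$ of finite index in $A$ such that $\chi^a$ is a
positive multiple of $\chi$ for every $a\in D$.
\end{lemma}

\begin{pf}
{\em Step 1: the choice of $\chi$.}
The group $A$ acts linearly on the finite-dimensional space
$\mathrm{Hom}(H,\R)$, and $H$ acts trivially. Passing to a subgroup of
finite index that contains $H$, we may assume that the image of $A$ is
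irreducible in the Zariski topology.

By Lemma \ref{active}(1), the active characters of $H$, taken up to positive
multiples, form a nonempty compact $A$-space. Let $\Theta$ be a minimal
nonempty closed invariant subset. For $h\in H$, let $Z_h$ be the closed
subset of $\Theta$ defined by $\chi(h)=0$.

Suppose that $Z_h$ has nonempty interior in $\Theta$. By minimality and
compactness, $\Theta$ is covered by $Z_{h_1},\dots,Z_{h_n}$ for some
conjugates $h_i$ of $h$. For any $\chi$ in $\Theta$, the product of the
matrix coefficients $u\mapsto\chi^u(h_i)$ then vanishes on $A$. By
irreducibility one of them vanishes identically, and so $\chi(h)=0$.
Thus each $Z_h$ is either nowhere dense or equal to $\Theta$.

Since $H$ is countable, Baire's theorem gives a character $\chi$ in $\Theta$
that lies in none of the nowhere dense sets $Z_h$. Define functions on $A$
by
$$\ell_h(u)=\chi^u(h)=\chi(uhu^{-1})\qquad(h\in H).$$
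By the choice of $\chi$, each $\ell_h$ is either identically zero or nowhere
zero.

\smallskip
{\em Step 2: functions attached to the elements of $N$.}
Fix a $\chi$-valuation $v$. For $x\in N$ define
$\phi_x:A\to\R\cup\{-\infty\}$ by $\phi_x(u)=v(u*x)$. Let $A$ act on
functions by $(a\phi)(u)=\phi(ua)$. Then, for $a\in A$ and $h\in H$,
\begin{equation}\label{profile}
a\phi_x=\phi_{a*x},\qquad a\ell_h=\ell_{aha^{-1}},\qquad
h\phi_x=\phi_x+\ell_h.
\end{equation}
The map $h\mapsto\ell_h$ is a homomorphism, so $H$ fixes every $\ell_h$.

We claim that for all $x\in N$ and $h\in H$ there is a $y\in N$ with
\begin{equation}\label{add}
\phi_y=\phi_x+|\ell_h|.
\end{equation}
If $\ell_h=0$, take $y=x$. Otherwise take $y=(h*x)\,x^{-1}\,(h^{-1}*x)$. For
$u\in A$ we have
$$u*y=(uh*x)\,(u*x)^{-1}\,(uh^{-1}*x).$$
The values of $v$ at $uh*x$, $u*x$ and $uh^{-1}*x$ are
$\phi_x(u)+\ell_h(u)$, $\phi_x(u)$ and $\phi_x(u)-\ell_h(u)$. By Step 1,
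these are either distinct or all equal to $-\infty$. In both cases equality
holds in (\ref{ultra}), and (\ref{add}) follows.

\smallskip
{\em Step 3: the functions $|\ell_h|$ span a finite-dimensional space.}
Write $N=[H*F]$ with $F$ finite, and let $U_x\subseteq A$ be the set on
which $\phi_x$ is finite. For each $u\in A$, the $\chi^u$-valuation
$x\mapsto v(u*x)$ is finite at some point of $F$. So the finitely many sets
$U_x$ with $x\in F$ cover $A$. It is therefore enough to prove the assertion
for the restrictions of the $|\ell_h|$ to one nonempty set $U=U_x$.

Let $E$ be the additive group of real functions on $U$ generated by all the
$\ell_h$ and $|\ell_h|$. Let $E_0$ be the finitely generated subgroup
consisting of the $\ell_h$, and $E^+$ the submonoid generated by the
$|\ell_h|$. For $f\in E$, regard $\phi_x+f$ as a function on $A$ with the
value $-\infty$ outside $U$. Then $f\mapsto\phi_x+f$ is a bijection from $E$
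onto a set $\Omega$ of functions. Let $A_1$ be the stabilizer of $\Omega$ in
$A$.

Suppose that $a\in A$ maps some member of $\Omega$ into $\Omega$. Comparing
the sets on which the functions are finite, we see that $Ua=U$. By
(\ref{profile}), $a$ then acts on $E$ as an automorphism preserving $E_0$,
and hence $a\Omega=\Omega$. This has two consequences. First, $A_1$ acts
affinely on $E$. Secondly, members of $\Omega$ in the same $A$-orbit are in
the same $A_1$-orbit.

By repeated use of (\ref{add}), every function in $\phi_x+E^+$ is of the
form $\phi_y$ with $y\in N$. Since $A$ has finitely many orbits on $N$, it
follows that $E^+$ meets only finitely many $A_1$-orbits.

By (\ref{profile}), $H\le A_1$, and $H$ acts on $E$ by translations from
$E_0$. So the finitely generated abelian group $Q=A_1/H$ acts affinely on
$\overline E=E/E_0$. The image of $E^+$ generates $\overline E$ as a group.
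Hence $\overline E$ is a finitely generated $\Z Q$-module, by
Lemma \ref{restrict}(3). Moreover, for each prime $p$, the monoid $E^+$ maps
{\em onto} $\overline E/p\overline E$. Thus $Q$ has finitely many orbits on
this quotient, which is therefore finite by Theorem \ref{howie}.

By the generic freeness lemma of P.~Hall \cite{Hall}, the finitely generated
$\Z Q$-module $\overline E$ has a free abelian subgroup $J$ such that
$\overline E/J$ is a torsion group involving only finitely many primes. For
any other prime $p$, the group $J/pJ$ embeds in $\overline E/p\overline E$.
So $J$ has finite rank. Consequently $\Q\otimes E$ is finite-dimensional,
and so is the real span of $E$.

\smallskip
{\em Step 4: conclusion.}
If $\chi_1,\dots,\chi_n$ are pairwise non-proportional characters of $H$,
then $|\chi_1|,\dots,|\chi_n|$ are linearly independent functions on $H$.
Indeed, a linear relation extends to $\R\otimes H/H'$ by homogeneity and
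continuity. At a point of the hyperplane $\chi_i=0$ lying on none of the
other hyperplanes, $|\chi_i|$ is the only one of these functions that is not
differentiable, so its coefficient is zero.

By Step 3, the matrix with entries $|\chi^u(h)|$, for $u\in A$ and $h\in H$,
has finite rank. Hence the characters $\chi^u$ lie on finitely many lines.
Take $D$ to be the stabilizer of the ray $\R_{>0}\chi$.
\end{pf}

We can now construct the valuation that will be used in the induction.

\begin{lemma}\label{exact}
Suppose that $A$ has finitely many orbits on $N$, and that $N$ is not
finitely generated. Then there are a subgroup $D$ of finite index in $A$, an
action of $D$ on $\R$ by increasing affine maps $s\mapsto\bar a(s)$, and a
valuation $v$ on $N$, such that
$$v(a*x)=\bar a(v(x))\qquad(a\in D,\ x\in N),$$
where $\bar a(-\infty)=-\infty$, and such that some element of $D$ acts on
$\R$ as a nontrivial translation.
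\end{lemma}

\begin{pf}
The group $N$ is finitely generated over every subgroup $D$ of finite index
in $A$. If for some such $D$ it is not finitely generated over $D'$, then
$D$ has an active character $\chi$ by Lemma \ref{push}. In that case take
$\bar a(s)=s+\chi(a)$ and any $\chi$-valuation.

So suppose that $N$ is finitely generated over $D'$ for every such $D$. We
may assume that $H=A'$ is nilpotent. Let $\gamma_c(H)$ be the last term of
the lower central series $H=\gamma_1(H)\ge\gamma_2(H)\ge\cdots$ over which
$N$ is finitely generated. By Lemma \ref{push}, $\gamma_c(H)$ has an active
character that vanishes on $\gamma_{c+1}(H)$, and is therefore fixed by $H$.
If $c\ge2$, then $\gamma_c(H)$ is generated by commutators of elements of
$H$, so this contradicts Lemma \ref{eigen}(1). Hence $c=1$, and $H$ has an
active character.

Take $\chi$ and $D$ as in Lemma \ref{ray}, and write
$\chi^a=\lambda(a)\chi$ for $a\in D$. Since $N$ is finitely generated over
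$D'\le H$, the character $\chi$ does not vanish on $D'$. By
Lemma \ref{eigen}(1), $\lambda$ is nontrivial. Take $v$ and $\beta$ from
Lemma \ref{eigen}(2), and put $\bar a(s)=\lambda(a)s+\beta(a)$. This is an
action, because $v$ takes more than one finite value and so determines
$\bar a$. Each $h\in H$ acts as the translation by $\chi(h)$, and
$\chi\ne0$.
\end{pf}

\section{Finite generation}\label{s:fg}

\begin{theorem}[= Theorem \ref{affine}]
Suppose that a virtually polycyclic group $A$ acts on a group $N$ by affine
transformations, with finitely many orbits. Then $N$ is finitely generated,
and its quotient by its finite residual is virtually polycyclic.
\end{theorem}

\begin{pf}
By Lemma \ref{residual}, only the finite generation has to be proved. We
induct on the Hirsch length of $A$. If $A$ is finite, so is $N$.

Suppose that $N$ is not finitely generated. Replace $A$ by the subgroup $D$
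of Lemma \ref{exact}, and keep the notation of that lemma. Choose $t\in A$
with $\bar t(s)=s+\tau$, where $\tau>0$. The set $W$ of finite values of $v$
is nonempty and $A$-invariant, so it is unbounded in both directions.

For $s\in\R$, the set $C_s=\{x:v(x)<s\}$ is a left coset of the subgroup
$N_s=C_s^{-1}C_s$. These subgroups increase with $s$, their union is $N$,
and $a\cdot N_s=N_{\bar a(s)}$ by (\ref{lin}). For $s<s'$ we have
\begin{equation}\label{gap}
N_s=N_{s'}\iff W\cap[s,s')=\emptyset.
\end{equation}

Fix $x\in N$ with $v(x)=\sigma\in W$, and let
$A_0=\{a\in A:\bar a(\sigma)=\sigma\}$. This subgroup contains no nontrivial
power of $t$, so its Hirsch length is smaller than that of $A$. The subgroup
$N_\sigma$ is $A_0$-invariant. If $y,z\in C_\sigma$, then
$v(xy^{-1}z)=\sigma$, so $v$ is constant on the coset $xN_\sigma$. Points of
this coset that are in the same $A$-orbit are therefore in the same
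$A_0$-orbit. By Lemma \ref{restrict}, the stabilizer $B_0$ of $xN_\sigma$ in
$A_0$ has finitely many orbits on $xN_\sigma$, and has an affine action on
$N_\sigma$ with finitely many orbits. By induction, $N_\sigma$ is finitely
generated.

Since $N_\sigma$ is the union of the $N_s$ with $s<\sigma$, it is equal to
one of them. By (\ref{gap}), $W$ is not dense in $\R$. If some $\bar a$ had
slope different from $1$, then conjugating $\bar t$ by its powers would give
arbitrarily small translations, and $W$ would be dense. So $A$ acts on $\R$
by translations. In particular, every $N_s$ is $A_0$-invariant.

Put $M_n=t^n\cdot N_\sigma=N_{\sigma+n\tau}$ for $n\in\Z$. By (\ref{gap}),
these subgroups form a strictly ascending chain with union $N$. The index
$|M_{n+1}:M_n|$ does not depend on $n$, and we claim that it is finite.

Suppose that it is infinite. The group $B_0$ permutes, with finitely many
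orbits, the infinitely many left cosets of $M_{-1}$ contained in $xM_0$. So
one of these cosets has a stabilizer $B_1$ of infinite index in $B_0$. By
Lemma \ref{restrict}, $B_1$ has finitely many orbits on that coset. We can
repeat the argument with the cosets of $M_{-2}$ inside it, and so on. This
gives an infinite chain $B_0>B_1>B_2>\cdots$ in which the Hirsch length
drops at each step, which is absurd. The claim follows.

Each $N_s$ lies between two of the $M_n$. So all the groups $N_s$ are
commensurable, and they have the same finite residual $R$. It follows that
$R$ is normal in $N$ and $A$-invariant. By Lemma \ref{residual}, applied to
the action of $B_0$, the group $M_0/R$ is virtually polycyclic. Hence $N/R$
is the union of a strictly ascending chain of isomorphic virtually
polycyclic groups $P_n=M_n/R$.

Such a union has the same finite rank as $P_0$. It is also virtually
soluble. To see this, let $S_n$ be the largest soluble normal subgroup of
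$P_n$. Its index $j$ and its derived length do not depend on $n$. The
subgroup $S_{n+1}\cap P_n$ is contained in $S_n$ and has index at most $j$
in $P_n$, so it equals $S_n$. Thus the union of the $S_n$ is a soluble
subgroup of index at most $j$ in $N/R$.

Now $A$ acts affinely on $N/R$ with finitely many orbits, so $N/R$ is
finitely generated by Lemma \ref{soluble}. A finitely generated group is not
the union of a strictly ascending chain of subgroups. This contradiction
proves the theorem.
\end{pf}

\section{Double cosets}\label{s:dc}

We now deduce Theorem \ref{main}. The virtually polycyclic group $A\times B$
acts affinely on $G$, with finitely many orbits, by
$$(a,b)*g=agb^{-1}=(ab^{-1})(bgb^{-1}).$$
The invariant subgroups are those normalized by $B$. By Lemma \ref{restrict}
and Theorem \ref{affine}, they are all finitely generated. Since
$B\backslash G/A$ is also finite, the same holds for the subgroups
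normalized by $A$. This proves (1).

In particular, the finite residual $R$ of $G$ is finitely generated, and
$G/R$ is virtually polycyclic by Theorem \ref{affine}. Any subgroup of
finite index in $R$ contains a characteristic subgroup $L$ of finite index.
Then $G/L$ is virtually polycyclic, hence residually finite, and so $L=R$.
This proves (2).

If $G$ is locally graded, then (2) forces $R=1$. Conversely, virtually
polycyclic groups are residually finite, and hence locally graded. This
proves (3), and with it Theorem \ref{main}. \hfill$\square$

\medskip
When $A=B$ the conclusion can be sharpened.

\begin{theorem}
Let $A$ be a virtually polycyclic subgroup of a locally graded group $G$. If
$A\backslash G/A$ is finite, then $A$ has finite index in $G$. In
particular, a locally graded group $N$ is finite if some virtually
polycyclic group of automorphisms of $N$ has finitely many orbits.
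\end{theorem}

\begin{pf}
By Theorem \ref{main}, $G$ is virtually polycyclic, so $A$ is an
intersection of subgroups of finite index. Each of these is a union of
double cosets $AgA$, so there are only finitely many of them. For the second
statement, apply the first to the locally graded group $N\rtimes A$.
\end{pf}

Two familiar examples show the limits of Theorem \ref{main}. The metabelian
group $\<x,t\mid txt^{-1}=x^2\>$ is the product $\<t\>\<x\>\<t\>$ of three
cyclic subgroups, but its derived subgroup is not finitely generated. So
there is no analogue for three subgroups. Next, let $k$ be the algebraic
closure of a finite field. The metabelian group $k\rtimes k^\times$ has
infinite rank, but it is the union of two double cosets of the locally
cyclic subgroup $k^\times$. So `polycyclic' cannot be replaced throughout by
`soluble of finite rank' in (3).

\end{document}
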